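\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark*}{Remark}
\newtheorem{example}{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathcal E}}
\def\O{{\mathcal O}}
\def\G{{\mathcal G}}
\def\Hel{{\mathcal H}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\pfi{\varphi}
\def\wto{\rightharpoonup}
\def\Eto{\overset{\E}{\rightharpoonup}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Helicity and existence of Hopfions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koshkin proved that the Faddeev-Skyrme energy of maps from a closed $3$-manifold to a compact simply connected homogeneous space $G/H$ attains its minimum on every $2$-homotopy sector, and on every homotopy sector if $G/H$ is symmetric. We give a short proof of both theorems. It rests on an identity that writes the generalized Hopf invariant as a difference of two helicities plus lower order terms, which makes its weak continuity evident. Neither compensated compactness nor a special gauge calculus is required. The identity holds for all $G/H$, so the symmetry assumption disappears as well.
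\end{abstract}

\section*{Introduction}

In the models of Skyrme and Faddeev a particle is a field of least energy in its topological class. Skyrme's fields take values in $SU_2$ and Faddeev's in $S^2=SU_2/U_1$, where computations show knotted minimizers, now called Hopfions \cite{FN}. On a closed $3$-manifold $M$ existence of minimizers was established by Auckly and Kapitanski for maps into compact Lie groups \cite{AK1} and into $S^2$ \cite{AK2,AK3}. Koshkin \cite{K1,K3} extended the energy to maps into $X=G/H$ and proved two existence theorems \cite[Theorems 3 and 4]{K3}. The first gives a minimizer in each $2$-homotopy sector of admissible maps. The second gives one in each homotopy sector of strongly admissible maps, provided that $X$ is a symmetric space. Other targets, notably flag manifolds, are left there as an open problem.

In these works a map is written as $\psi=u\pfi$, with a smooth reference map $\pfi$ and a {\it lift} $u:M\to G$. The potential $u^{-1}du=b+c$ has an isotropic part $b$ and a coisotropic part $c$. The energy bounds $c$ and $c\wedge c$ in $L^2$, and Uhlenbeck's theorem provides a gauge in which $b$ is bounded in $W^{1,2}$. We keep this plan, which is due to \cite{AK2} for $S^2$ and to \cite{K3} in general. The real problem is then to pass to the limit in $c\wedge c$ and, above all, in the term $\tr(c\wedge c\wedge c)$ of the degree of $u$, for which the obvious estimate is only in $L^1$. To do so \cite{K3} builds a gauge calculus on coset bundles, derives equations for $dc$ and $d(c\wedge c)$, extends them to Sobolev lifts by the density theorem of \cite{HL}, and twice applies the compensated compactness theorem of \cite{RRT}. Symmetry of $X$ is needed to cancel the worst terms of $d(c\wedge c)$.

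We dispense with all of these steps. The idea is to differentiate $ucu^{-1}$ instead of $c$. One line of computation gives
$$
d(ucu^{-1})=u\,(c\wedge c-db-b\wedge b)\,u^{-1},
$$
and the right side is bounded in $L^2$. So up to harmless terms the cubic integral is the {\it helicity} of $ucu^{-1}$, a quadratic expression that passes to the limit by Rellich's theorem. The form $c\wedge c$ is never differentiated, and nothing has to be assumed about $X$. Beyond textbook Sobolev and Hodge theory the proof quotes a single result, Uhlenbeck's weak compactness theorem, for the same purpose as in \cite{K3}.

Several ingredients are classical. Helicity as a formula for the Hopf invariant goes back to Whitehead \cite{Wh}, and its weak continuity is used in \cite[Section 4]{AK2} for those maps to $S^2$ that pull the area form back to an exact form. An integral formula for the topological charge of maps to the flag manifold of $SU_3$ is given in \cite{Ki}. The displayed equation is a rearrangement of the gauge covariance of curvature, and our formula for the degree is a relative of the transformation law of the Chern-Simons form \cite{CS}. What we have not seen elsewhere is their use to make the degree weakly continuous.

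Section~\ref{S1} recalls the variational problem of \cite{K3}. Section~\ref{S2} deals with compactness and lower semicontinuity, and Section~\ref{S3} with the helicity formula. The existence theorems are stated and proved in Section~\ref{S4}. We end with some questions that remain open.

\section{Energy and homotopy sectors}\label{S1}

This section fixes notation and reproduces the definitions of \cite{K3}. Throughout, $M$ is a closed connected Riemannian $3$-manifold, oriented whenever degrees are involved. The group $G$ is compact, connected and simply connected, carries a bi-invariant metric, and is realized by unitary matrices. The subgroup $H$ is closed and connected, and $\pi:G\to X=G/H$ is the projection. Every compact simply connected homogeneous space has such a presentation \cite{K2}. The Lie algebra splits as $\g=\h\oplus\h^\perp$, and conjugation by $H$ preserves both summands. For $\g$-valued $1$-forms we write $\alpha^2:=\alpha\wedge\alpha$ and $[\alpha,\gamma]:=\alpha\wedge\gamma+\gamma\wedge\alpha$.

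The {\it coisotropy form} $\omega^\perp$ on $X$ is determined by $\pi^*\omega^\perp=g\pr_{\h^\perp}(g^{-1}dg)g^{-1}$, and the {\it Faddeev-Skyrme energy} of $\psi:M\to X$ is
$$
E(\psi)=\int_M\frac12|\psi^*\omega^\perp|^2+\frac14|\psi^*\omega^\perp\wedge\psi^*\omega^\perp|^2\,dm.
$$

Fix a smooth map $\pfi:M\to X$. Cover $M$ by finitely many balls, and on the closure of each choose a smooth $G$-valued map $s$ with $\pfi=sH$. These are local sections of the principal $H$-bundle
$$
P:=\{(m,g)\in M\times G\mid gH=\pfi(m)\}.
$$
The subspaces $\h_\pfi:=s\h s^{-1}$ do not depend on $s$ and form a smooth subbundle of $M\times\g$. For a lift $u\in W^{1,2}(M,G)$ we always write
$$
a:=u^{-1}du=b+c,\qquad b:=\pr_{\h_\pfi}a,\qquad c:=\pr_{\h_\pfi^\perp}a,
$$
and similarly $a_n=b_n+c_n$ for $u_n$. In \cite{K3} the forms $b,c$ are denoted $a^{\|},a^\perp$.

Locally $u\pfi=gH$ with $g:=us$. The components of $g^{-1}dg=s^{-1}as+s^{-1}ds$ in $\h$ and $\h^\perp$ are
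\begin{equation}\label{AB}
A=s^{-1}bs+\pr_\h(s^{-1}ds),\qquad B=s^{-1}(c+\sigma)s,
\end{equation}
where $\sigma:=\pfi^*\omega^\perp$ is smooth. Since $(u\pfi)^*\omega^\perp=gBg^{-1}$, the energy density of $u\pfi$ is $\frac12|B|^2+\frac14|B^2|^2$, and
\begin{equation}\label{energy}
E(u\pfi)=\frac12\|c+\sigma\|_{L^2}^2+\frac14\|c^2+[c,\sigma]+\sigma^2\|_{L^2}^2 .
\end{equation}
Hence a bound on the energy is the same thing as $L^2$ bounds on $c$ and $c^2$.

\begin{definition}[Admissible lifts]\label{D:adm}
A lift $u\in W^{1,2}(M,G)$ is admissible if $c^2\in L^2$ and $b\in W^{1,2}$. The set of such lifts is denoted $\E$. Weak convergence $u_n\Eto u$ in this set means that
$$
u_n\wto u\ \text{ in }W^{1,2},\qquad c_n^2\wto c^2\ \text{ in }L^2,\qquad b_n\wto b\ \text{ in }W^{1,2}.
$$
The set $\E'$ of strongly admissible lifts is the sequential weak closure of $C^\infty(M,G)$, i.e. the smallest subset of $\E$ that contains the smooth lifts and is closed under this convergence.
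\end{definition}

Let $\g=\g_1\oplus\dots\oplus\g_N$ be the decomposition into simple ideals, and consider the $\R^N$-valued pairing
$$
\pair{\xi}{\zeta}:=\big(\kappa_1\tr(\xi_1\zeta_1),\dots,\kappa_N\tr(\xi_N\zeta_N)\big),
$$
extended to forms by the wedge product. The constants $\kappa_k$ are chosen so that the components of the closed form $\Theta:=\pair{g^{-1}dg}{(g^{-1}dg)^2}$ represent a basis of $H^3(G,\Z)$, see \cite{AK1}. A continuous map $w:M\to G$ thus has a {\it topological degree} $(w^*[\Theta])[M]\in\Z^N$. The degrees of continuous maps with $w\pfi=\pfi$ make up a subgroup $\O_\pfi\subset\Z^N$.

The pairing is symmetric and invariant under conjugation. Therefore $\pair{\alpha}{[\beta,\gamma]}$ is totally symmetric in the $1$-forms $\alpha,\beta,\gamma$, and pointwise
\begin{equation}\label{cube}
\begin{gathered}
\pair{\alpha}{[\alpha,\gamma]}=2\pair{\gamma}{\alpha^2},\\
\pair{\alpha+\gamma}{(\alpha+\gamma)^2}=\pair{\alpha}{\alpha^2}+3\pair{\gamma}{\alpha^2}+3\pair{\alpha}{\gamma^2}+\pair{\gamma}{\gamma^2}.
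\end{gathered}
\end{equation}
For $u\in\E$ the forms $b,c,b^2,c^2$ are all in $L^2$, so we may define
\begin{equation}\label{deg}
\deg u:=\int_Mu^*\Theta=\int_M\pair{b}{b^2}+3\pair{c}{b^2}+3\pair{b}{c^2}+\pair{c}{c^2}\ \in\R^N.
\end{equation}

\begin{definition}[Sectors]\label{D:sec}
The $2$-homotopy sector and the homotopy sector of admissible maps determined by $\pfi$ are
$$
\E\pfi:=\{u\pfi\mid u\in\E\},\qquad \E_\pfi:=\{u\pfi\mid u\in\E,\ \deg u\in\O_\pfi\}.
$$
Replacing $\E$ by $\E'$ gives the sectors $\E'\pfi$ and $\E'_\pfi$ of strongly admissible maps.
\end{definition}

With continuous lifts in place of admissible ones these conditions describe the $2$-homotopy class and the homotopy class of $\pfi$ \cite{K2}. This explains the names, but is not used below.

\section{Weak limits of lifts}\label{S2}

Here we show that bounds on the energy and on $b$ give compactness. Recall that in dimension three $W^{1,2}$ embeds into $L^6$, and compactly into $L^4$. Also $W^{2,2}\subset C^0$, and multiplication $W^{2,2}\times W^{1,2}\to W^{1,2}$ is continuous.

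Two elementary rules will be applied to matrix entries. First, if $f\in W^{1,2}\cap L^\infty$, $\alpha\in L^2$ and $d\alpha\in L^1$, then as distributions
\begin{equation}\label{leibniz}
d(f\alpha)=df\wedge\alpha+f\,d\alpha.
\end{equation}
To see this, approximate $f$ in $W^{1,2}$ and almost everywhere by uniformly bounded smooth functions. Second, if uniformly bounded functions $f_n$ tend to $f$ in $L^2$, then
\begin{equation}\label{mult}
\alpha_n\wto\alpha\ \text{ in }L^2\quad\Longrightarrow\quad f_n\alpha_n\wto f\alpha\ \text{ in }L^2,
\end{equation}
because $f_n\gamma\to f\gamma$ in $L^2$ for every $\gamma\in L^2$ by dominated convergence.

Any $u\in W^{1,2}(M,G)$ is bounded, its inverse is its conjugate transpose, and $d(u^{-1})=-au^{-1}$. So \eqref{leibniz} gives the flatness equation
\begin{equation}\label{flat}
da=-a^2=-b^2-[b,c]-c^2.
\end{equation}
Call a sequence $u_n\in\E$ {\it bounded} if $E(u_n\pfi)+\|b_n\|_{W^{1,2}}$ is bounded.

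\begin{lemma}\label{L:compact}
Every bounded sequence in $\E$ has a weakly convergent subsequence. One has $u_n\Eto u$ if and only if $u_n$ is bounded and tends to $u$ in $L^2$. In that case $c_n\wto c$ in $L^2$ and $E(u\pfi)\le\liminf E(u_n\pfi)$.
\end{lemma}

\begin{proof}
For a bounded sequence $du_n=u_n(b_n+c_n)$ is bounded in $L^2$. Along a subsequence $u_n$ converges weakly in $W^{1,2}$, strongly in $L^2$ and almost everywhere to some $u\in W^{1,2}(M,G)$. By \eqref{mult} we have $a_n\wto a$ in $L^2$, hence also $b_n\wto b$ and $c_n\wto c$ in $L^2$. Being bounded in $W^{1,2}$, the forms $b_n$ converge to $b$ weakly in $W^{1,2}$ and strongly in $L^4$. Now \eqref{flat} shows that
$$
c_n^2=-da_n-b_n^2-[b_n,c_n]\ \longrightarrow\ -da-b^2-[b,c]=c^2
$$
as distributions (this is the usual argument for minors, cf. \cite{Bl}). Since $c_n^2$ is bounded in $L^2$, we get $c^2\in L^2$ and $c_n^2\wto c^2$ in $L^2$. Thus $u\in\E$ and $u_n\Eto u$.

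Applied to all subsequences, this proves the `if' part of the second claim and the convergence of $c_n$. The `only if' part follows from uniform boundedness and Rellich's theorem. Finally, both forms under the norms in \eqref{energy} converge weakly in $L^2$, which gives the inequality.
\end{proof}

\section{Degree as helicity}\label{S3}

We come to the main point, the weak continuity of the degree. Let $\alpha,\gamma$ be $\g$-valued $1$-forms with $\alpha\in L^2$, $d\alpha\in L^{3/2}$ and $\gamma\in W^{1,2}$. Then
\begin{equation}\label{stokes}
\int_M\pair{\alpha}{d\gamma}=\int_M\pair{\gamma}{d\alpha}.
\end{equation}
Indeed, for smooth $\gamma$ this is the definition of $d\alpha$, and both sides are continuous in $\gamma\in W^{1,2}\subset L^3$.

\begin{definition}[Helicity]
The helicity of a $\g$-valued $1$-form $\alpha\in L^2$ with $d\alpha\in L^2$ is
$$
\Hel(\alpha):=\int_M\pair{\alpha}{d\alpha}.
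$$
\end{definition}

\begin{lemma}\label{L:hel}
If $\alpha_n,\alpha\in L^2$ and $d\alpha_n\wto d\alpha$ in $L^2$, then $\Hel(\alpha_n)\to\Hel(\alpha)$.
\end{lemma}

\begin{proof}
Let $K:=d^*\Delta^{-1}$, where $\Delta^{-1}$ is the Green operator of Hodge theory. It is bounded from $L^2$ to $W^{1,2}$, hence compact from $L^2$ to $L^2$, and $dK$ is the identity on exact forms. Taking $\gamma=Kd\alpha$ in \eqref{stokes} gives $\Hel(\alpha)=\int_M\pair{Kd\alpha}{d\alpha}$, and likewise for $\alpha_n$. It remains to note that $Kd\alpha_n\to Kd\alpha$ strongly in $L^2$.
\end{proof}

\begin{lemma}[Helicity formula]\label{L:formula}
Let $u\in\E$ and $\beta:=ucu^{-1}$. Then
\begin{equation}\label{dbeta}
d\beta=u\,(c^2-db-b^2)\,u^{-1}\in L^2
\end{equation}
and
\begin{equation}\label{formula}
\deg u=\Hel(\beta)-\Hel(b)+2\int_M\big(\pair{c}{b^2}+\pair{b}{c^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
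By \eqref{flat},
\begin{equation}\label{dc}
dc=-db-b^2-[b,c]-c^2,
\end{equation}
which is in $L^{3/2}$ because $b\in L^6$. Applying \eqref{leibniz} twice, with $du=ua$ and $d(u^{-1})=-au^{-1}$, we find $d\beta=u(dc+[a,c])u^{-1}$. But $[a,c]=[b,c]+2c^2$. The term $[b,c]$, the only one in \eqref{dc} that may fail to be in $L^2$, therefore cancels and \eqref{dbeta} follows.

Since the pairing is invariant, \eqref{dbeta} gives
$$
\Hel(\beta)=\int_M\pair{c}{c^2}-\pair{c}{b^2}-\pair{c}{db}.
$$
By \eqref{stokes}, \eqref{dc} and \eqref{cube} the last term contributes
$$
-\int_M\pair{b}{dc}=\Hel(b)+\int_M\pair{b}{b^2}+2\pair{c}{b^2}+\pair{b}{c^2}.
$$
Hence
$$
\Hel(\beta)-\Hel(b)=\int_M\pair{b}{b^2}+\pair{c}{b^2}+\pair{b}{c^2}+\pair{c}{c^2},
$$
and comparison with \eqref{deg} yields \eqref{formula}.
\end{proof}

\begin{corollary}\label{C:cont}
If $u_n\Eto u$ then $\deg u_n\to\deg u$.
\end{corollary}

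\begin{proof}
The forms $b_n$ and $b_n^2$ converge strongly in $L^2$, while $db_n$, $c_n$ and $c_n^2$ converge weakly in $L^2$. So the integral in \eqref{formula} converges. Moreover, $d\beta_n\wto d\beta$ in $L^2$ by \eqref{dbeta} and \eqref{mult}, and both helicities converge by Lemma~\ref{L:hel}.
\end{proof}

\begin{example}[Skyrme and Faddeev models]
If $H$ is trivial then $b=0$ and \eqref{formula} reads $\deg u=\Hel(du\,u^{-1})$. If $X=SU_2/U_1$ and $\pfi$ is constant then $b^2=0$, $c^2=-db$ and $\Hel(\beta)=0$. We get $\deg u=-3\Hel(b)$, which is Whitehead's integral for the Hopf invariant.
\end{example}

\section{Gauge fixing and minimization}\label{S4}

The energy does not bound $b$, so a minimizing sequence of lifts has to be corrected before Lemma~\ref{L:compact} applies. The corrections are taken from
$$
\G:=\{w\in W^{2,2}(M,G)\mid w\pfi=\pfi\}.
$$
Replacing $u$ by $uw$ with $w\in\G$ leaves the map $u\pfi$ unchanged. We first check that it also respects the conditions imposed on lifts.

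\begin{lemma}\label{L:inv}
Let $w\in\G$. Then

\noindent{\rm(i)} $\E w\subset\E$ and $\E'w\subset\E'$;

\noindent{\rm(ii)} $\deg(uw)-\deg u\in\O_\pfi$ for every $u\in\E$.
\end{lemma}

\begin{proof}
Any $v\in W^{2,2}(M,G)$ is a $W^{2,2}$ limit of smooth maps $v_k:M\to G$. Indeed, smooth matrix-valued approximations converge uniformly and can be composed with the nearest point projection to $G$. The potentials of $v_k$ converge in $W^{1,2}\subset L^4$, so $v_k\Eto v$ and $v\in\E'$. Also $\deg v_k\to\deg v$ and $v_k$ is homotopic to $v$ for large $k$, so $\deg v$ is the topological degree of $v$. In particular, $\deg w\in\O_\pfi$.

(i) Put $r:=dw\,w^{-1}\in W^{1,2}$. The potential of $uw$ is $w^{-1}(a+r)w$. Since $s^{-1}ws$ takes values in $H$, conjugation by $w$ preserves $\h_\pfi$ and $\h_\pfi^\perp$. The isotropic part of this potential is therefore $w^{-1}(b+\pr_{\h_\pfi}r)w$, and its $W^{1,2}$ norm is at most $C_w(1+\|b\|_{W^{1,2}})$. The energy does not change. Thus $u\mapsto uw$ maps $\E$ into itself and preserves boundedness, and by Lemma~\ref{L:compact} it preserves weak convergence. Consequently the set $\{u\in\E\mid uw\in\E'\}$ is closed under weak convergence. It contains all smooth $u$, because then $uw\in W^{2,2}(M,G)\subset\E'$. Hence it contains $\E'$.

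(ii) This is the Polyakov-Wiegmann computation \cite{PW}. By \eqref{cube},
$$
\deg(uw)=\int_M\pair{a+r}{(a+r)^2}=\deg u+\deg w+3\int_M\big(\pair{a}{r^2}+\pair{r}{a^2}\big).
$$
Here $r^2=dr$ and $a^2=-da\in L^{3/2}$, so the last integral vanishes by \eqref{stokes}.
\end{proof}

We need Uhlenbeck's theorem only for $L^2$ curvature in dimension three.

\begin{theorem*}[Uhlenbeck compactness, {\cite[Theorem 1.5]{Ul}, \cite[Theorem A]{We}}]
Let $P$ be a smooth principal bundle with compact structure group over a closed Riemannian $3$-manifold. Let $A_n$ be $W^{1,2}$ connections on $P$ whose curvatures are bounded in $L^2$. Then, after passing to a subsequence, there are $W^{2,2}$ gauge transformations that take $A_n$ to a weakly convergent, and hence bounded, sequence in $W^{1,2}$.
\end{theorem*}

\begin{lemma}\label{L:gauge}
Let $u_n\in\E$ and $\sup_nE(u_n\pfi)<\infty$. Then, after passing to a subsequence, there are $w_n\in\G$ such that the sequence $u_nw_n$ is bounded.
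\end{lemma}

\begin{proof}
Let $u\in\E$, and write $g=us$ and $g^{-1}dg=A+B$ as in \eqref{AB}. Replacing $g$ by $gh$ with an $H$-valued map $h$ changes $g^{-1}dg$ to $h^{-1}(A+B)h+h^{-1}dh$, and so
\begin{equation}\label{transf}
A\ \longmapsto\ h^{-1}Ah+h^{-1}dh.
\end{equation}
Taking for $h$ the transition functions between the sections $s$, we see that the forms $A$ are the local potentials of a $W^{1,2}$ connection $A_u$ on $P$. The $\h$-component of the equation $d(g^{-1}dg)+(g^{-1}dg)^2=0$ reads
$$
dA+A^2=-\pr_\h(B^2).
$$
Hence the curvature of $A_u$ satisfies $\|F(A_u)\|_{L^2}^2\le4E(u\pfi)$.

A $W^{2,2}$ gauge transformation of $P$ is given by local $H$-valued $W^{2,2}$ maps $h$, which turn into $k^{-1}hk$ when $s$ is replaced by $sk$, and it acts by \eqref{transf}. So $w:=shs^{-1}$ is a globally defined element of $\G$. Since $uws=gh$, the transformed connection is $A_{uw}$.

Uhlenbeck's theorem now gives a subsequence and $w_n\in\G$ such that the connections $A_{u_nw_n}$ are bounded in $W^{1,2}$. By \eqref{AB} so are the isotropic parts of the potentials of $u_nw_n$.
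\end{proof}

We can now prove the existence theorems. In both of them $\pfi:M\to X$ is any smooth map and $X=G/H$ is as in Section~\ref{S1}, symmetric or not.

\begin{theorem}\label{T:1}
The Faddeev-Skyrme energy attains its minimum on each of the $2$-homotopy sectors $\E\pfi$ and $\E'\pfi$.
\end{theorem}

\begin{theorem}\label{T:2}
The Faddeev-Skyrme energy attains its minimum on each of the homotopy sectors $\E_\pfi$ and $\E'_\pfi$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{T:1} and \ref{T:2}]
Each of the four sectors has the form $\mathcal C\pfi$, where $\mathcal C$ is $\E$ or $\E'$, with or without the constraint $\deg u\in\O_\pfi$. The set $\mathcal C$ contains the constant lift $1$, and $\mathcal Cw\subset\mathcal C$ for all $w\in\G$ by Lemma~\ref{L:inv}. It is also closed under weak convergence. For $\E$ and $\E'$ this holds by definition, and the constraint survives by Corollary~\ref{C:cont} because $\O_\pfi\subset\Z^N$ is closed in $\R^N$.

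Choose $u_n\in\mathcal C$ with $E(u_n\pfi)\to\inf_{\mathcal C\pfi}E$. By Lemma~\ref{L:gauge} we may assume that $u_n$ is bounded, and then by Lemma~\ref{L:compact} that $u_n\Eto u$. Therefore $u\in\mathcal C$ and
$$
E(u\pfi)\le\liminf_{n\to\infty}E(u_n\pfi)=\inf_{\mathcal C\pfi}E,
$$
so $u\pfi$ is a minimizer.
\end{proof}

Theorem 3 of \cite{K3} is the case $\E\pfi$ of Theorem~\ref{T:1}, whose proof involves no degrees and so needs no orientation of $M$. Theorem 4 of \cite{K3} is the case $\E'_\pfi$ of Theorem~\ref{T:2} with $X$ symmetric.

\begin{remark*}
The generalized Hopf invariant $\deg u\bmod\O_\pfi$ depends only on the map $u\pfi$, for every $X$. Indeed, let $u,u'\in\E$ and $u\pfi=u'\pfi$. By \eqref{transf} the $H$-valued map $h:=(us)^{-1}u's$ satisfies $dh=hA'-Ah$ with $A,A'\in W^{1,2}$. This gives first $h\in W^{1,6}$ and then $h\in W^{2,2}$, so $u^{-1}u'\in\G$ and Lemma~\ref{L:inv}{\rm(ii)} applies. Moreover, $\deg u\in\Z^N$ on $\E'$, since this holds for smooth lifts and persists in weak limits by Corollary~\ref{C:cont}.
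\end{remark*}

\section*{Open problems}

Theorem~\ref{T:2} covers flag manifolds with the energy $E$. It says nothing about the Faddeev-Niemi functional, also described in \cite{K3} but not treated by its existence theorems. There the Skyrme term controls only $\pr_\h(B^2)$. That suffices for gauge fixing, but it no longer bounds the right side of \eqref{dbeta} in $L^2$.

Two other questions raised in \cite{K3} are untouched by our argument: whether $\E'=\E$, and whether Hopfions are smooth. Now that minimizers are known to exist in both $\E_\pfi$ and $\E'_\pfi$, a natural first step is to decide whether their energies agree.

\begin{thebibliography}{1000}
\footnotesize

\bibitem[AK1]{AK1} Auckly D., Kapitanski L.: Holonomy and Skyrme's model. Comm. Math. Phys., \textbf{240}(2003), 97--122.

\bibitem[AK2]{AK2} Auckly D., Kapitanski L.: Analysis of $S^2$-valued maps and Faddeev's model. Comm. Math. Phys., \textbf{256}(2005), 611--620. arXiv:math-ph/0403025.

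\bibitem[AK3]{AK3} Auckly D., Kapitanski L.: The Pontrjagin-Hopf invariants for Sobolev maps. Commun. Contemp. Math., \textbf{12}(2010), 121--181.

\bibitem[Bl]{Bl} Ball J.: Convexity conditions and existence theorems in nonlinear elasticity. Arch. Rational Mech. Anal., \textbf{63}(1977), 337--403.

\bibitem[CS]{CS} Chern S.-S., Simons J.: Characteristic forms and geometric invariants. Ann. of Math. (2), \textbf{99}(1974), 48--69.

\bibitem[FN]{FN} Faddeev L., Niemi A.: Stable knot-like structures in classical field theory. Nature, \textbf{387}(1997), 58--61.

\bibitem[HL]{HL} Hang F., Lin F.: Topology of Sobolev mappings, II. Acta Math., \textbf{191}(2003), 55--107.

\bibitem[Ki]{Ki} Kisielowski M.: Integral expression for a topological charge in the Faddeev-Niemi non-linear sigma model. arXiv:1311.2060.

\bibitem[K1]{K1} Koshkin S.: Homogeneous spaces and Faddeev-Skyrme models. Ph.D. thesis, Kansas State University, 2006. arXiv:math-ph/0608042.

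\bibitem[K2]{K2} Koshkin S.: Homotopy classification of maps into homogeneous spaces. J. Homotopy Relat. Struct., \textbf{4}(2009), no. 1. arXiv:0808.0024.

\bibitem[K3]{K3} Koshkin S.: Gauge theory of Faddeev-Skyrme functionals. arXiv:0907.0899.

\bibitem[PW]{PW} Polyakov A., Wiegmann P.: Goldstone fields in two dimensions with multivalued actions. Phys. Lett. B, \textbf{141}(1984), 223--228.

\bibitem[RRT]{RRT} Robbin J., Rogers R., Temple B.: On weak continuity and the Hodge decomposition. Trans. Amer. Math. Soc., \textbf{303}(1987), 609--618.

\bibitem[Ul]{Ul} Uhlenbeck K.: Connections with $L^p$ bounds on curvature. Comm. Math. Phys., \textbf{83}(1982), 31--42.

\bibitem[We]{We} Wehrheim K.: Uhlenbeck compactness. EMS Series of Lectures in Mathematics, EMS, Z\"urich, 2004.

\bibitem[Wh]{Wh} Whitehead J.H.C.: An expression of Hopf's invariant as an integral. Proc. Nat. Acad. Sci. U.S.A., \textbf{33}(1947), 117--123.

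\end{thebibliography}

\end{document}
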